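\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\newcommand{\NN}{\mathbb{N}}

\title[Shift and round up]{Shift and round up: a short proof of the\\ inverse Furstenberg correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Avigad proved that every shift-invariant measure on $2^\NN$ is approximated to within $\varepsilon$, on all patterns of length at most $j$, by a word of length $2^{O(j/\varepsilon)}$, and by words of every sufficiently large length. We obtain such words from one greedy rule: shift, then round up to the next unused quantile of the measure. The analysis is one count and one induction, with no auxiliary parameters. It shows that every length $n\ge 6j/\varepsilon$ works, which is optimal up to the constant.
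\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be the left shift on the space $2^\NN$ of binary sequences. For a finite word $\sigma$, let $|\sigma|$ be its length and $[\sigma]$ the cylinder of sequences that begin with $\sigma$. Identify a set $A\subseteq\{0,\dots,n-1\}$ with a binary word $a_0\dots a_{n-1}$, and read its indices modulo $n$. We say that $\sigma$ \emph{occurs at $t$} if $a_ta_{t+1}\dots a_{t+|\sigma|-1}=\sigma$. Let $N_A(\sigma)$ be the number of $t\in\{0,\dots,n-1\}$ at which $\sigma$ occurs, and put $D_A(\sigma)=N_A(\sigma)/n$. All measures are Borel probability measures.

The Furstenberg correspondence produces a $T$-invariant measure as a limit of the densities $D_A$. The main theorem of \cite{Av} says that every invariant measure, ergodic or not, arises in this way.

\begin{theorem}[Avigad {\cite[Theorem 3.1]{Av}}]\label{old}
Let $\mu$ be a $T$-invariant measure on $2^\NN$. For each $j\ge1$ and $\varepsilon>0$ there are $n\le 2^{O(j/\varepsilon)}$ and a word $A$ of length $n$ such that $|\mu[\sigma]-D_A(\sigma)|<\varepsilon$ whenever $|\sigma|\le j$. Moreover, there is an $m=m(j,\varepsilon)$ such that a word with this property exists in every length $n\ge m$.
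\end{theorem}

Avigad asks whether the bound can be improved. We prove the following stronger statement from scratch.

\begin{theorem}\label{new}
Let $\mu$ be a $T$-invariant measure on $2^\NN$. For every $n\ge1$ there is a word $A$ of length $n$ such that, for every nonempty word $\sigma$,
\begin{equation}\label{main}
 \bigl|N_A(\sigma)-n\mu[\sigma]\bigr|<6|\sigma|.
\end{equation}
\end{theorem}

Dividing by $n$ gives both assertions of Theorem~\ref{old} at once, with
\[
 m(j,\varepsilon)=\lceil 6j/\varepsilon\rceil\le 2^{6j/\varepsilon}.
\]

\subsection*{Previous proofs}
The qualitative facts behind Theorem~\ref{old}, density of periodic measures and existence of generic points, go back at least to Parthasarathy \cite{Pa}, Colebrook \cite{Co} and Sigmund \cite{Si}. I know of three kinds of proof.

\begin{enumerate}
\item \emph{Ergodic pieces.} Approximate $\mu$ by a convex combination of ergodic measures, apply the pointwise ergodic theorem to each, and concatenate orbit segments. See Fish and Skinner \cite[Lemma 5.1]{FS} for a recent account. This gives no explicit bound.

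\item \emph{Cycles.} Write the distribution of $j$-blocks as a convex combination of periodic ones, that is, of cycles in the de Bruijn graph (see \cite[Theorem 2]{CGHU}). Then round the weights, join the cycles and adjust the length.

\item \emph{Long blocks.} This is Avigad's proof, the simplest I know in the literature. He shows that $\mu[\sigma]$ is close to the average density of $\sigma$ in blocks of a large length $k$. He rounds the block probabilities to a much larger denominator $l$, concatenates blocks in these proportions, and bounds the error at the seams. He then balances $k$ and $l$, and reaches the other lengths by repeating and truncating. Related constructions appear in \cite{MM} and, for amenable groups, in \cite{RM}. A standard variant draws the blocks independently at random. It gives a polynomial bound, but keeps the two scales and the seams, and adds a concentration estimate.
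\end{enumerate}

For the uniform Bernoulli measure, Nellore and Ward \cite{NW} construct words of every length for which the error in \eqref{main} is less than $1$. I know of no earlier bound like \eqref{main} for general $\mu$.

\subsection*{What is new}
All three kinds of proof express $\mu$ as a mixture of pieces, glue the pieces together, and balance the resulting errors. The proof below has none of these stages. It writes a word of the exact length $n$, one letter at a time, by a rule that mentions neither $j$ nor $\varepsilon$. There is no block length to choose, no averaging identity, no probabilistic or ergodic estimate, and no separate argument for large $n$. This is the sense in which it is simpler. To my knowledge, both this proof and the bound $O(j/\varepsilon)$ are new. Section~\ref{complements}, which is not needed for the proof, shows that this bound has the right order.

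The ingredients have precedents. Rounding cumulative probabilities is also used in \cite{Av}. Replacing a measure-preserving map by a cyclic permutation is the idea of Lax \cite{La} and Alpern \cite{Al}, and building a word greedily goes back to Martin \cite{Ma}. Moving to the next available place is the parking rule of Konheim and Weiss \cite{KW}. The observation that no one passes a place that is still available is familiar from parking on a circle.

\section{Proof of Theorem~\ref{new}}

Order $2^\NN$ lexicographically and bend it into a circle, so that $000\ldots$ comes right after $111\ldots$. An \emph{arc} is a half-open interval $(u,v]$ of this circle, with $u\ne v$. The cylinder of a nonempty word is an arc. Since $T$ wraps the circle twice around itself, the preimage of an arc is a disjoint union of two arcs.\footnote{Explicitly, $[\sigma]=(\sigma'111\ldots,\ \sigma111\ldots]$, where $\sigma'$ cyclically precedes $\sigma$ among the words of its length. The preimage of $(u,v]$ is $(0u,0v]\cup(1u,1v]$ if $u<v$, and $(0u,1v]\cup(1u,0v]$ if $u>v$.}

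The distribution function $F(z)=\mu\{x:x\le z\}$ is right-continuous. For each $i=1,\dots,n$, put a pebble at the least $z$ with $F(z)\ge i/n$; several pebbles may share a point. Exactly $\lfloor nF(z)\rfloor$ pebbles lie in $\{x:x\le z\}$, so for every arc $B$,
\begin{equation}\label{pebbles}
 \bigl|\#\{\text{pebbles in }B\}-n\mu(B)\bigr|<1.
\end{equation}

\subsection*{The rule}
Pick up the pebbles one at a time, starting with any of them, and call their positions $x_0,\dots,x_{n-1}$:
\begin{quote}
\emph{After picking up a pebble at $x_t$, jump to $Tx_t$, walk forward to the first remaining pebble, and pick it up.}
\end{quote}
The walk has length zero if a pebble remains at $Tx_t$. At the end, make a closing walk forward from $Tx_{n-1}$ to $x_0$, and read indices modulo $n$. Let $a_t$ be the first digit of $x_t$, and let $A=a_0\dots a_{n-1}$.

\subsection*{Step 1: no point is passed by more than three walks}
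Here a walk from $p$ to $q$ \emph{passes} the points of $[p,q)$. Thus it enters an arc $(u,v]$ when it passes $u$, and exits when it passes $v$.

Only the closing walk can pass $x_{n-1}$, because a pebble lies there during all the other walks. For any other point $z$, consider the arc $B=(x_{n-1},z]$. The walks start at the points $Tx_t$ and end at the points $x_{t+1}$, so
\begin{align*}
 \#\{\text{exits from }B\}
 &=\#\{\text{entries into }B\}+\#\{t:Tx_t\in B\}-\#\{t:x_{t+1}\in B\}\\
 &<1+\bigl(n\mu(T^{-1}B)+2\bigr)-\bigl(n\mu(B)-1\bigr)=4.
\end{align*}
We applied \eqref{pebbles} to the two arcs of $T^{-1}B$ and to $B$, and then used the invariance of $\mu$. So at most three walks pass $z$.

\subsection*{Step 2: induction on the pattern}
Let $d(\sigma)$ be the number of $t$ for which exactly one of the statements ``$x_t\in[\sigma]$'' and ``$\sigma$ occurs at $t$'' holds. If $\sigma$ is a single digit, then $d(\sigma)=0$. For a digit $b$ and a nonempty word $\sigma$,
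\begin{align*}
 x_t\in[b\sigma]&\iff a_t=b\text{ and }Tx_t\in[\sigma],\\
 b\sigma\text{ occurs at }t&\iff a_t=b\text{ and }\sigma\text{ occurs at }t+1.
\end{align*}
By Step 1, at most six walks pass an endpoint of the arc $[\sigma]$. For all other $t$, we have $Tx_t\in[\sigma]$ if and only if $x_{t+1}\in[\sigma]$. Hence $d(b\sigma)\le d(\sigma)+6$, and by induction $d(\sigma)\le6(|\sigma|-1)$. Applying \eqref{pebbles} to $[\sigma]$ gives
\[
 \bigl|N_A(\sigma)-n\mu[\sigma]\bigr|<d(\sigma)+1<6|\sigma|.
\]
This proves Theorem~\ref{new}, and with it Theorem~\ref{old}.\qed

\begin{example}
For fair coin tossing and $n=8$, the pebbles lie at the points $w111\ldots$ with $|w|=3$. Starting from $w=000$, the rule picks them up in the order
\[
 000,\ 001,\ 011,\ 111,\ 010,\ 101,\ 100,\ 110.
\]
The first digits spell $A=00010111$, in which each word of length $3$ occurs exactly once.
\end{example}

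\section{Complements}\label{complements}

The length $\lceil 6j/\varepsilon\rceil$ is optimal up to a constant factor. This settles the order of growth in Avigad's question.

\begin{proposition}
For all $j\ge1$ and $0<\varepsilon\le1/2$, there is a $T$-invariant measure $\mu$ such that every word $A$ with $|\mu[0^j]-D_A(0^j)|<\varepsilon$ has length $n>j/(2\varepsilon)$.
\end{proposition}

\begin{proof}
Take the Bernoulli measure with $\mu[0^j]=1-\varepsilon$. Then $1-2\varepsilon<D_A(0^j)<1$. By the upper bound $A$ contains a $1$, and this digit prevents $0^j$ from occurring at $\min(j,n)$ positions. The lower bound now gives $\min(j,n)/n<2\varepsilon\le1$. So $j<n$ and $j/n<2\varepsilon$.
\end{proof}

Avigad's computability results \cite[Theorems 4.1 and 4.2]{Av} rest on finding good words, and then a generic point, effectively from $\mu$. These consequences also follow from Theorem~\ref{new}, with an explicit rate.

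\begin{corollary}
Given an oracle for arbitrarily good rational approximations to the values $\mu[\sigma]$ of a $T$-invariant measure, one can compute for each $n$ a word $A_n$ of length $n$ satisfying \eqref{main}. The concatenation $\omega=A_1A_2A_3\cdots$ is generic for $\mu$. More precisely, for all $N\ge1$ and all nonempty $\sigma$,
\[
 \Bigl|\frac1N\sum_{t<N}1_{[\sigma]}(T^t\omega)-\mu[\sigma]\Bigr|<\frac{10|\sigma|}{\sqrt N}.
\]
\end{corollary}

\begin{proof}
Inequality \eqref{main} is automatic when $|\sigma|>n$, so it amounts to finitely many strict inequalities. Test all words of length $n$ with increasing precision until one is certified to satisfy them. The search halts by Theorem~\ref{new}.

Let $r$ be the largest integer with $r(r+1)/2\le N$, so that $r\le\sqrt{2N}$. The first $N$ digits of $\omega$ consist of $A_1,\dots,A_r$ and at most $r$ further digits. The number of occurrences of $\sigma$ in $\omega$ that start within $A_n$ differs from $N_{A_n}(\sigma)$ by at most $|\sigma|-1$. So the sum differs from $N\mu[\sigma]$ by at most
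\[
 r\bigl(6|\sigma|+|\sigma|-1\bigr)+r=7r|\sigma|<10|\sigma|\sqrt N.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} S. Alpern, \emph{New proofs that weak mixing is generic}, Invent. Math. 32 (1976), 263--278.

\bibitem{Av} J. Avigad, \emph{Inverting the Furstenberg correspondence}, arXiv:1101.0575.

\bibitem{CGHU} J.-R. Chazottes, J.-M. Gambaudo, M. Hochman and E. Ugalde, \emph{On the finite-dimensional marginals of shift-invariant measures}, arXiv:1011.2442.

\bibitem{Co} C. M. Colebrook, \emph{The Hausdorff dimension of certain sets of nonnormal numbers}, Michigan Math. J. 17 (1970), 103--116.

\bibitem{FS} A. Fish and S. Skinner, \emph{An inverse of Furstenberg's correspondence principle and applications to nice recurrence}, arXiv:2407.19444.

\bibitem{KW} A. G. Konheim and B. Weiss, \emph{An occupancy discipline and applications}, SIAM J. Appl. Math. 14 (1966), 1266--1274.

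\bibitem{La} P. D. Lax, \emph{Approximation of measure preserving transformations}, Comm. Pure Appl. Math. 24 (1971), 133--135.

\bibitem{MM} M. G. Madritsch and B. Mance, \emph{Construction of $\mu$-normal sequences}, arXiv:1206.4950.

\bibitem{Ma} M. H. Martin, \emph{A problem in arrangements}, Bull. Amer. Math. Soc. 40 (1934), 859--864.

\bibitem{NW} A. Nellore and R. Ward, \emph{Arbitrary-length analogs to de Bruijn sequences}, arXiv:2108.07759.

\bibitem{Pa} K. R. Parthasarathy, \emph{On the category of ergodic measures}, Illinois J. Math. 5 (1961), 648--656.

\bibitem{RM} S. Rodr\'iguez Mart\'in, \emph{An inverse of Furstenberg's correspondence principle and applications to van der Corput sets}, arXiv:2409.00885.

\bibitem{Si} K. Sigmund, \emph{On dynamical systems with the specification property}, Trans. Amer. Math. Soc. 190 (1974), 285--299.

\end{thebibliography}

\end{document}
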